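\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\title{Optimal one-sided kissing arrangements in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musin proved that $B(4)=18$: a closed hemisphere of ${\bf S}^3$ holds at most 18 points with angular separation $60^\circ$. We show that this bound persists for separation $59.67^\circ$, and we study the case of equality. Musin's work leaves four types of arrangements of 18 points. We prove that two of them do not occur, that the third consists of one half of the 24-cell only, and that the fourth would contradict a conjecture of L. Fejes T\'oth on thirteen balls in ${\bf R}^3$. Thus that conjecture implies that the optimal arrangement is unique.
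\end{abstract}

\section{Introduction}

Place a unit ball in a closed half-space of ${\bf R}^n$ so that it rests on the boundary. The one-sided kissing number $B(n)$ is the largest number of nonoverlapping unit balls in the half-space that can touch it. Equivalently, $B(n)$ is the largest size of a $60^\circ$-code in a closed hemisphere of ${\bf S}^{n-1}$, where a $\varphi$-code is a set with all angular distances at least $\varphi$. Such a $60^\circ$-code is called a {\em one-sided kissing arrangement}.

The question goes back to L. Fejes T\'oth and Sachs \cite{FS}. G. Fejes T\'oth \cite{GFT} showed that $B(3)=9$, and Kert\'esz \cite{Ker} that the optimal arrangement is unique. In four dimensions, after the bounds 20 of Szab\'o \cite{Sz} and 19 of K. Bezdek \cite{KB}, Musin \cite{M1} proved that $B(4)=18$. Bachoc and Vallentin \cite{BV} gave another proof by semidefinite programming and found that $B(8)=183$. Dostert, de Laat and Moustrou \cite{DLM} proved uniqueness for $n=8$. Uniqueness for $n=4$ is listed as an open problem in \cite[Section 4]{M4}.

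The known optimal arrangement $P_{18}$ is one half of the 24-cell. It consists of the vectors $(\pm e_i\pm e_j)/\sqrt2$, $1\le i<j\le4$, with nonnegative last coordinate. We say that an arrangement has type $(a,b)$ if $b$ of its points are less than $60^\circ$ from the pole and the other $a$ are not. By \cite[Corollary 2]{M1}, an arrangement of 18 points has one of the types
$$(15,3),\quad (14,4),\quad (13,5),\quad (12,6).$$

We strengthen the equality $B(4)=18$ in two directions.

First, the maximum is still 18 if the separation is lowered to $59.67^\circ$, or if the hemisphere is enlarged to a cap of radius $90.49^\circ$ (Theorem 5). Compactness alone gives such a statement with no explicit range.

Second, the types $(15,3)$ and $(14,4)$ do not occur, the only arrangement of type $(12,6)$ is $P_{18}$, and an arrangement of type $(13,5)$ must satisfy narrow constraints (Theorem 6). The claim about $(12,6)$ is a short deduction from the uniqueness of the 24-cell \cite{LLM}; the work lies in the other three types.

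These constraints reduce uniqueness to a classical problem in three dimensions. In a packing of 14 unit balls in ${\bf R}^3$, take the sum of the distances from one center to the other thirteen, and let $\sigma_{13}$ be its least possible value. L. Fejes T\'oth conjectured that
$$\sigma_{13}=24+14/\sqrt{27}=26.694\ldots$$
(see \cite{FT,H2}). We show that $\sigma_{13}\ge 26.675$ already implies that $P_{18}$ is unique. Hales's inequality, quoted below, gives only $\sigma_{13}\ge26.52$. So we do {\em not} prove uniqueness unconditionally.

We use four computer-assisted theorems of other authors, each stated where it is needed. Our own computations are expansions and evaluations of explicit functions of one variable.

\section{On one-sided kissing arrangements}

Let $S_+$ be the hemisphere $x_4\ge0$ of ${\bf S}^3$, with pole $N=(0,0,0,1)$. We write a point of $S_+$ as
$$p=(\hat p\cos\lambda_p,\ \sin\lambda_p),\qquad \hat p\in{\bf S}^2,\quad 0\le\lambda_p\le90^\circ .$$
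So $\lambda_p$ is the latitude of $p$, and $\hat p$ is its projection to the equator. Put
$$u_p=\sin\lambda_p,\qquad h_p=\sec\lambda_p\qquad (h_N=\infty).$$
The mirror image of $p$ in the equator is denoted by $p'$, and that of a set $P$ by $P'$. Note that $p\cdot q'\le p\cdot q$ for $p,q\in S_+$. As in \cite{M1}, $A(n,\varphi,\psi)$ is the largest size of a $\varphi$-code in a cap of angular radius $\psi$ in ${\bf S}^{n-1}$.

Following Musin \cite{M1}, we play projection against reflection. Projection shows that many points must lie high, and reflection shows that few can. We replace his counts by weighted sums. For the projection, the weights come from the local annulus inequality in the proof of the Kepler conjecture.

\medskip

\noindent{\bf Theorem (Hales \cite{H1}; see \cite[Section 4.2]{H3}).}
{\em Let $V\subset{\bf R}^3$ be a set with mutual distances at least $2$, such that $2\le|v|\le2.52$ for all $v\in V$. Then}
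$$\sum_{v\in V}\frac{2.52-|v|}{0.52}\le12.$$

\begin{theorem}
Let $P$ be a finite subset of $S_+$.

\noindent $1)$ If $P$ is a $60^\circ$-code, then the points $v_p=2h_p\hat p$, $p\in P\setminus\{N\}$, have mutual distances at least $2$, and
$$\sum_{p\in P}\min(h_p-1,\,0.26)\ge0.26\,(|P|-12).$$
$2)$ If $p\cdot q\le0.505$ for all distinct $p,q\in P$, then
$$\sum_{p\in P}\min(h_p-1,\,0.25)\ge0.25\,|P|-3.096.$$
\end{theorem}

\begin{proof}
Suppose $p\cdot q\le c$, and put $\delta=u_p-u_q$. We have $\hat p\cdot\hat q\le(c-u_pu_q)h_ph_q$ and $h_p^2+h_q^2=h_p^2h_q^2(2-u_p^2-u_q^2)$. Hence
$$\tfrac14|v_p-v_q|^2\ge h_p^2h_q^2\,(2-2c-\delta^2).$$
Since $u_pu_q\ge0$, we also have $(h_ph_q)^{-2}=(1-u_pu_q)^2-\delta^2\le1-\delta^2$. Therefore, whenever $\delta^2<2-2c\le1$,
$$\tfrac14|v_p-v_q|^2\ge\frac{2-2c-\delta^2}{1-\delta^2}.\eqno(1)$$

1) For $c=1/2$ the right side of (1) equals 1. Hales's theorem, applied to the $v_p$ with $h_p\le1.26$, gives $\sum\max(1.26-h_p,0)\le12\cdot0.26$. This is the claim.

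2) Take the points with $h_p\le1.25$, that is, $u_p\le0.6$. For them the right side of (1) is at least $63/64$, and $1.008^2\cdot63/64>1$. So Hales's theorem applies to the points $1.008\,v_p$. It gives $2.016\sum\max(1.25-h_p,0)\le6.24$, and $6.24/2.016<3.096$.
\end{proof}

\begin{lemma}
Let $e\in{\bf S}^{n-1}$ and $0<k\le1$. For $x\ne-e$ let $C(x)$ be the point of the shortest arc from $e$ to $x$ at distance $k\dist(e,x)$ from $e$. Then $\dist(C(x),C(y))\ge k\dist(x,y)$.
\end{lemma}

\begin{proof}
Let $D$ be the inverse of $C$ on the open cap of center $e$ and radius $k\pi$, and let $D$ send the rest of the sphere to $-e$. Then $D$ is continuous. At distance $\rho<k\pi$ from $e$, it stretches the radial direction by $1/k$ and the orthogonal directions by $\sin(\rho/k)/\sin\rho\le1/k$. So $D$ is $(1/k)$-Lipschitz, and $D(C(x))=x$.
\end{proof}

\noindent{\bf Theorem (Musin and Tarasov \cite{MT}).}
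{\em The largest possible separation of $13$ points in ${\bf S}^2$ is $57.1367\ldots^\circ$.}

\medskip

B\"or\"oczky and Szab\'o \cite{BS} used this theorem to bound the distance of a thirteenth ball. The next argument is in the same spirit.

\begin{theorem}
Let $p_1,\ldots,p_{13}\in S_+$ be a $60^\circ$-code with latitudes $30^\circ>\lambda_1\ge\ldots\ge\lambda_{13}$. Then $\lambda_1>22.8^\circ$ and $\lambda_2>18^\circ$.
\end{theorem}

\begin{proof}
Put $\omega(\lambda)=\arccos(\frac12\sec\lambda)$. If $i<j$, then $1-2u_iu_j\le1-2u_j^2\le1/h_j$, so
$$\hat p_i\cdot\hat p_j\le(\tfrac12-u_iu_j)h_ih_j\le\tfrac12h_i .$$
Thus $\dist(\hat p_i,\hat p_j)\ge\omega(\lambda_i)$. Since $\omega(22.8^\circ)>57.14^\circ$, we get $\lambda_1>22.8^\circ$.

Suppose $\lambda_2\le18^\circ$. Then $\hat p_2,\ldots,\hat p_{13}$ have mutual distances at least $\omega(18^\circ)>58.28^\circ$. They lie within $180^\circ-\omega(30^\circ)<125.27^\circ$ of $e=-\hat p_1$. Apply Lemma 1 with $k=0.9806$. The twelve images are more than $57.14^\circ$ from each other and from $\hat p_1$, a contradiction.
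\end{proof}

\section{A weighted form of Delsarte's method}

Let $G_k(\cos\alpha)=\sin((k+1)\alpha)/((k+1)\sin\alpha)$ be the Gegenbauer polynomials of ${\bf S}^3$. Suppose $f=\sum f_kG_k$ with all $f_k\ge0$. By Schoenberg's theorem the kernel $f(x\cdot y)-f_0$ is positive semidefinite. Give each point $p$ of a finite set $P\subset S_+$ a weight $w_p$, and place the mass $w_p/2$ at each of $p$ and $p'$. We obtain
$$f_0W^2\le\sum_{p,q\in P}\frac{w_pw_q}{2}\bigl(f(p\cdot q)+f(p\cdot q')\bigr),\qquad W=\sum_{p\in P}w_p.\eqno(2)$$
This is a weighted version of the reflection in \cite[Theorem 1]{M1}. More general positivity constraints for caps were developed in \cite{M3,BV}.

\begin{theorem}
Let $P\subset S_+$ satisfy $p\cdot q\le0.505$ for all distinct $p,q\in P$, and put $x_p=u_p^2/0.2475$. Then
$$|P|+\sum_{p\in P}\min(x_p,1)<25.97.$$
\end{theorem}

\begin{proof}
We use a perturbation of the polynomial of Odlyzko and Sloane \cite{OS}:
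$$f(t)=(t-0.505)(t+0.828)^2(t+0.41)^2(t+0.13)^2(t^2-2.231t+1.488).$$
The last factor has no real roots, so $f\le0$ on $[-1,0.505]$. We have $f_8=0$ exactly, and to six decimal places
$$\begin{array}{lll}
f_0=0.041559,&f_1=0.151226,&f_2=0.256964,\\
f_3=0.297602,&f_4=0.213251,&f_5=0.098823,\\
f_6=0.000126,&f_7=0.000076,&f_9=0.019531.
\end{array}$$
Also $f(1)<1.07917$, so $f(1)/f_0<25.97$.

Take $w_p=1+\min(x_p,1)$. We claim that
$$w_p\bigl(f(1)+f(p\cdot p')\bigr)\le2f(1).\eqno(3)$$
Write $x=x_p$ and $y=0.495x$, so that $p\cdot p'=1-y$. If $x\ge1$, then $f(1-y)\le0$ and (3) is clear. Let $x<1$. Since $1/1.828+1/1.41+1/1.13>2$, the factorization gives
$$\frac{f(1-y)}{f(1)}\le(1-x)\,e^{-4y}\,(1+0.9y+3.9y^2).$$
Moreover, $1+x\le1+2.03y$ and
$$(1+2.03y)(1+0.9y+3.9y^2)\le1+3y+6y^2+8y^3\le e^{4y}.$$
Hence $f(1-y)/f(1)\le(1-x)/(1+x)$, which is (3).

The terms of (2) with $p\ne q$ are nonpositive. So (2) and (3) give $f_0W^2\le f(1)W$.
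\end{proof}

For $60^\circ$-codes we can do better with the polynomial from Musin's solution of the kissing problem in four dimensions:
\begin{align*}
g(t)&=G_0+2G_1+6.12\,G_2+3.484\,G_3+5.12\,G_4+1.05\,G_9\\
&=53.76t^9-107.52t^7+70.56t^5+16.384t^4\\
&\qquad-9.832t^3-4.128t^2-0.434t-0.016.
\end{align*}
Here $g(1)=18.774$ and $g(1/2)=0$.

\medskip

\noindent{\bf Theorem (Musin \cite{M2}).}
{\em The polynomial $g$ has a zero $-t_0$, with $t_0\approx0.608$, such that $g$ decreases on $[-1,-t_0]$ and $g\le0$ on $[-t_0,1/2]$. Put $\Phi(\alpha)=g(-\cos\alpha)$ for $0\le\alpha\le\arccos t_0$, and $\Phi(\alpha)=0$ for larger $\alpha$. Then for every $e\in{\bf S}^3$ and every $60^\circ$-code $Y\subset{\bf S}^3$,}
$$\sum_{y\in Y}\Phi(\dist(e,y))\le6.091.\eqno(4)$$

In the notation of \cite{M2}, (4) is the estimate $h_{\max}<24.865$ with $g(1)$ subtracted. The function $\Phi$ is nonincreasing. It vanishes for $\alpha\ge52.6^\circ$, because $g(-\cos52.6^\circ)<0$.

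We cannot apply (4) to $P\cup P'$, since a point near the equator is close to its mirror image. The next lemma will bound the resulting error. From now on we use the weights
$$w_p=\begin{cases}1,&\lambda_p<14^\circ,\\ 1.4,&14^\circ\le\lambda_p<23^\circ,\\ 2,&\lambda_p\ge23^\circ.\end{cases}$$
Put $E(\alpha)=6.091-\Phi(60^\circ-\alpha)$ for $0\le\alpha<52.6^\circ$, and $E(\alpha)=0$ for $\alpha\ge52.6^\circ$. Define
$$X(\lambda)=E(\lambda)+0.4\,E(\lambda+14^\circ)+0.6\,E(\lambda+23^\circ).$$
Both $E$ and $X$ are nonincreasing.

\begin{lemma}
If $P$ is a one-sided kissing arrangement and $q\in S_+$, then
$$\sum_{p\in P}w_p\,\Phi(\dist(p,-q))\le X(\lambda_q).$$
\end{lemma}

\begin{proof}
Let $\mu\in\{0^\circ,14^\circ,23^\circ\}$ and $P_\mu=\{p\in P:\lambda_p\ge\mu\}$. It suffices to show that
$$\sum_{p\in P_\mu}\Phi(\dist(p,-q))\le E(\lambda_q+\mu).$$
Every point of $P_\mu$ is at least $\lambda_q+\mu$ from $-q$. So the sum is zero if $\lambda_q+\mu\ge52.6^\circ$. Otherwise let $z$ be the point of latitude $\mu-60^\circ$ on the meridian of $-q$. Then $P_\mu\cup\{z\}$ is a $60^\circ$-code, and $\dist(z,-q)=60^\circ-\lambda_q-\mu$. Apply (4) to this code with $e=-q$.
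\end{proof}

For $0\le\lambda\le30^\circ$ define
$$\Gamma(\lambda)=\begin{cases}
9.387-0.5\,g(\cos2\lambda),&\lambda<14^\circ,\\
17.939-0.98\,g(\cos2\lambda)-0.4\,X(\lambda),&14^\circ\le\lambda<23^\circ,\\
25.135-2\,g(\cos2\lambda)-X(\lambda),&\lambda\ge23^\circ.
\end{cases}$$

\begin{lemma}
$\;\Gamma(\lambda)\ge139\,(\sec\lambda-1)$ for $0\le\lambda\le30^\circ$.
\end{lemma}

\begin{proof}
The first table gives upper bounds for $g$ and $X$, and the lower bounds for $\Phi$ from which the bounds for $X$ follow.
$$\begin{array}{c|c|ccc|c}
\lambda&g(\cos2\lambda)&\Phi(60^\circ-\lambda)&\Phi(46^\circ-\lambda)&\Phi(37^\circ-\lambda)&X(\lambda)\\ \hline
14^\circ&9.990&0.358&2.625&4.386&8.15\\
21^\circ&4.595&1.266&4.038&5.265&6.15\\
23^\circ&3.256&1.621&4.386&5.415&5.56\\
27^\circ&1.057&2.416&4.957&5.601&4.43\\
29^\circ&0.288&2.835&5.174&5.651&3.89\\
29.6^\circ&0.108&2.961&5.174&\mbox{not needed}&3.50
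\end{array}$$
On each interval of the second table, take the formula for $\Gamma$ that holds in its interior, and replace $X$ by its bound at the left end. This gives a function $\Gamma_0\le\Gamma$.
$$\begin{array}{c|cc|cc}
\mbox{interval}&\multicolumn{2}{c|}{\Gamma_0\mbox{ at the ends}\ \ge}&\multicolumn{2}{c}{139(\sec\lambda-1)\ \le}\\ \hline
{[0^\circ,14^\circ)}&0&4.39&0&4.26\\
{[14^\circ,21^\circ)}&4.88&10.17&4.26&9.89\\
{[21^\circ,23^\circ)}&10.97&12.28&9.89&12.01\\
{[23^\circ,27^\circ)}&13.06&17.46&12.01&17.01\\
{[27^\circ,29^\circ)}&18.59&20.12&17.01&19.93\\
{[29^\circ,29.6^\circ)}&20.66&21.02&19.93&20.87\\
{[29.6^\circ,30^\circ]}&21.41&21.63&20.87&21.51
\end{array}$$
It is enough to check the ends, because $\Gamma_0-139\sec\lambda$ is concave in $t=\cos2\lambda\in[1/2,1]$. Indeed, $\sec\lambda=\sqrt{2/(1+t)}$ is convex, and
$$g''(t)=t^3(3870.72t^4-4515.84t^2+1411.2)+(196.608t^2-58.992t-8.256).$$
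The first bracket is positive, being a quadratic in $t^2$ with negative discriminant. The second is positive for $t\ge1/2$.
\end{proof}

\begin{theorem}
Let $P$ be a one-sided kissing arrangement, and let $T=\{p\in P:\lambda_p\ge30^\circ\}$. Then
$$25.135\,(|P|+|T|)+139\sum_{p\in P\setminus T}(h_p-1)\le625.$$
\end{theorem}

\begin{proof}
The set $Y=T\cup P'$ is a $60^\circ$-code, since $p\cdot q'\le p\cdot q$ for all $p,q\in P$, and $p\cdot p'\le1/2$ for $p\in T$.

Fix $p\in P$ and write $F(y)=\Phi(\dist(p,-y))$. Then $g(p\cdot y)\le F(y)$ whenever $p\cdot y\le1/2$. For $q\in P$ we have $F(q)\le F(q')$ and $w_q\le2$, so
$$\frac{w_q}{2}\bigl(F(q)+F(q')\bigr)\le F(q')+(w_q-1)F(q).$$
We use this for $q\notin T$. For $q\in T$ the left side is $F(q)+F(q')$, and both $q$ and $q'$ belong to $Y$.

Put $g_p=g(\cos2\lambda_p)$ for $p\notin T$. For $p\in T$ put $g_p=0$, and estimate $g(p\cdot p')$ by $F(p')$. Applying (4) to $Y$ with $e=-p$, we get
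$$\sum_{q\in P}\frac{w_q}{2}\bigl(g(p\cdot q)+g(p\cdot q')\bigr)\le\frac{w_p}{2}(18.774+g_p)+6.091+\sum_{q\in P\setminus T}(w_q-1)F(q).$$
Multiply by $w_p$ and sum over $p$. By (2) and Lemma 2,
$$W^2\le\sum_{p\in P}\Bigl(\frac{w_p^2}{2}(18.774+g_p)+6.091\,w_p\Bigr)+\sum_{q\in P\setminus T}(w_q-1)X(\lambda_q).$$
Since $W^2\ge50W-625$, it follows that
$$\sum_{p\in P}\Bigl(43.909\,w_p-\frac{w_p^2}{2}(18.774+g_p)\Bigr)-\sum_{p\in P\setminus T}(w_p-1)X(\lambda_p)\le625.$$
A point of $T$ contributes $2\cdot25.135$ to the left side. Any other point contributes at least $25.135+\Gamma(\lambda_p)$. Now apply Lemma 3.
\end{proof}

\section{Nineteen points and eighteen points}

We can now prove the two main theorems.

\begin{theorem}
Let $\varphi\le60^\circ$, $\psi\ge90^\circ$ and $\varphi/\psi\ge0.663$. Then $A(4,\varphi,\psi)=18$. In particular,
$$A(4,59.67^\circ,90^\circ)=A(4,60^\circ,90.49^\circ)=18.$$
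\end{theorem}

\begin{proof}
The arrangement $P_{18}$ gives the lower bound. Suppose there is a code of 19 points. Lemma 1 with $k=90^\circ/\psi$ turns it into a $59.67^\circ$-code $P\subset S_+$. Note that $\cos59.67^\circ<0.505$.

By Theorem 3, $\sum\min(x_p,1)<6.97$. So the number $m$ of points with $x_p\ge1$ is at most 6. For the other points, $h_p=(1-0.2475x_p)^{-1/2}$ is convex in $x_p$, whence $h_p-1\le0.1528\,x_p$. Therefore
$$\sum_{p\in P}\min(h_p-1,\,0.25)\le0.25m+0.1528\,(6.97-m)<1.649.$$
By Theorem 1 the same sum is at least $4.75-3.096=1.654$, a contradiction.
\end{proof}

\noindent{\bf Theorem (de Laat, Leijenhorst and de Muinck Keizer \cite{LLM}).}
{\em Every $60^\circ$-code of $24$ points in ${\bf S}^3$ is the vertex set of a regular $24$-cell.}

\begin{theorem}
Let $P=\{p_1,\ldots,p_{18}\}\subset S_+$ be a one-sided kissing arrangement with latitudes $\lambda_1\ge\ldots\ge\lambda_{18}$. Then one of the following holds.

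\noindent $1)$ An isometry fixing $N$ takes $P$ to $P_{18}$.

\noindent $2)$ $P$ has type $(13,5)$, its latitudes satisfy
$$\lambda_5>32.2^\circ,\qquad 22.8^\circ<\lambda_6<30^\circ,\qquad\lambda_7>18^\circ,$$
and
$$26.52\le\sum_{i=6}^{18}2\sec\lambda_i<26.675.\eqno(5)$$
\end{theorem}

\begin{proof}
Let $T$ be as in Theorem 4, and put $m=|T|$ and $s=\sum_{p\in P\setminus T}(h_p-1)$. Theorems 1 and 4 give
$$s\ge0.26\,(6-m),\qquad 25.135\,(18+m)+139s\le625.\eqno(6)$$
The second inequality implies $m\le6$. Together they imply $11.005m\ge44.27$, so $m\ge5$.

\medskip

\noindent{\bf 1.} Let $m=6$. Then $Y=T\cup P'$ is a $60^\circ$-code of 24 points, so it is a 24-cell. Exactly six points of $Y$ lie above the equator. As $Y=-Y$, exactly six lie below it, and these must be the points of $T'$. Hence the twelve points of $P\setminus T$ lie on the equator.

The 24-cell is a spherical 5-design. So the sums of $x_4^2$ and $x_4^4$ over $Y$ are $24/4$ and $24/8$, which gives
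$$\sum_{p\in T}u_p^2=3,\qquad\sum_{p\in T}u_p^4=\frac32,\qquad\sum_{p\in T}\Bigl(u_p^2-\frac12\Bigr)^2=0.$$
Thus all points of $T$ have latitude $45^\circ$. Their projections are six unit vectors in ${\bf R}^3$ with nonpositive inner products, so they form a regular octahedron. We may assume that $T=\{(\pm e_i+e_4)/\sqrt2: i=1,2,3\}$.

The inner products in a 24-cell are $0,\pm1/2,\pm1$. So every coordinate of a point of $P\setminus T$ is $0$ or $\pm1/\sqrt2$. The equator has exactly twelve such points. Therefore $P=P_{18}$.

\medskip

\noindent{\bf 2.} Let $m=5$. Then $\lambda_6<30^\circ$, and (6) gives $0.26\le s<0.3374$. This proves (5). Theorem 2, applied to $p_6,\ldots,p_{18}$, gives $\lambda_6>22.8^\circ$ and $\lambda_7>18^\circ$. Finally, by Theorem 1,
$$6\cdot0.26\le4\cdot0.26+(\sec\lambda_5-1)+s.$$
Hence $\sec\lambda_5>1.1826$ and $\lambda_5>32.2^\circ$.
\end{proof}

\begin{cor}
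A one-sided kissing arrangement of $18$ points is congruent to $P_{18}$ if at most one of its points has latitude strictly between $18^\circ$ and $30^\circ$. The same holds if twelve of its points lie on the equator.
\end{cor}

\begin{proof}
Either assumption is incompatible with $18^\circ<\lambda_7\le\lambda_6<30^\circ$.
\end{proof}

\begin{cor}
If $\sigma_{13}\ge26.675$, then $P_{18}$ is the unique optimal one-sided kissing arrangement in four dimensions, up to isometry. In particular, Fejes T\'oth's conjecture implies uniqueness.
\end{cor}

\begin{proof}
Suppose case 2 of Theorem 6 occurs. By Theorem 1, the origin and the points $v_{p_6},\ldots,v_{p_{18}}$ are the centers of a packing of unit balls in ${\bf R}^3$. Since $|v_{p_i}|=2\sec\lambda_i$, (5) gives $\sigma_{13}<26.675$.
\end{proof}

\section{Conclusions}

The uniqueness problem for $B(4)$ is now reduced to excluding case 2 of Theorem 6. We expect that this case is empty, but we have not proved it.

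Corollary 2 needs less than its hypothesis says. The thirteen centers in its proof all lie within distance $4/\sqrt3<2.31$ of the origin, so the bound $26.675$ is required only for such packings. Moreover, the five highest points of $P$ force five large holes among the thirteen balls, and we have made no use of these holes.

Our method depends on Hales's inequality, which is special to ${\bf R}^3$. It gives nothing towards Musin's conjectures $B(5)=32$ and $B(24)=144855$.

\end{document}
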